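\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title[Free Boundary Minimal Surfaces With Low Cohomogeneity]{A Short Construction of Free Boundary Minimal Surfaces With Low Cohomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Freidin, Gulian and McGrath on $O(m)\times O(n)$-invariant free boundary minimal hypersurfaces in the unit ball. The proof uses two monotone quantities and needs no classification of complete invariant hypersurfaces. It produces an example of type $S^{m-1}\times S^{n-1}\times[0,1]$ for all $m,n\geq 2$, without the original hypothesis $m+n\geq 8$.

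When $m=1$, the same argument proves their second theorem, the uniqueness of the free boundary $n$-catenoid.
\end{abstract}
\maketitle

\section{Introduction}
The basic free boundary minimal surfaces in the unit ball $B^3(1)$ are the equatorial disk and the critical catenoid. Nitsche \cite{Nitsche} showed that there are no other disks, and Fraser and Schoen \cite{FS} related the search for further examples to the Steklov eigenvalue problem. In higher dimensions, examples can be found by the method of Hsiang and Lawson \cite{HL}, in which symmetry turns the minimal surface equation into an ODE. Freidin, Gulian and McGrath \cite{FGM} did this for the group $O(m)\times O(n)$. Our aim is a simpler proof of their main result (Theorem 1, \cite{FGM}), in the following stronger form.

\begin{theorem}
\label{thm: construct}
Let $m,n\geq 2$, and let $\C_{m,n}\subset\R^{m+n}$ be the minimal cone over
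$S^{m-1}\big(\sqrt{\tfrac{m-1}{m+n-2}}\big)\times S^{n-1}\big(\sqrt{\tfrac{n-1}{m+n-2}}\big)$.
The ball $B^{m+n}(1)$ contains the following embedded, $O(m)\times O(n)$-invariant free boundary minimal hypersurfaces.
\begin{enumerate}
\item For $m+n<8$, a sequence $\Sigma_{m,n,k}$, $k\in\N$, whose members are pairwise noncongruent and diffeomorphic to $B^m\times S^{n-1}$. It converges to $\C_{m,n}\cap B^{m+n}(1)$ in $C^0$ (that is, in Hausdorff distance), and in $C^\infty$ away from the origin.
\item For all $m$ and $n$, a hypersurface $\Sigma_{m,n}$ diffeomorphic to $S^{m-1}\times S^{n-1}\times[0,1]$.
\end{enumerate}
\end{theorem}

Part (2) is stated in \cite{FGM} for $m+n\geq 8$, and it is remarked there that the argument fails in lower dimensions. Siffert and Wuzyk \cite{SW} extended both parts to isoparametric foliations, and pointed out that the family in part (1) already occurs in work of Wang \cite{Wang}. For $O(m)\times O(n)$, their version of part (2) assumes $m+n\geq 8$ and $\{m,n\}\neq\{2,6\}$.

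These proofs rest on the global phase portrait of the ODE, which was studied by Bombieri, De Giorgi and Giusti \cite{BDG}, Alencar \cite{Alencar1}, Wang \cite{Wang}, Alencar et al.\ \cite{Alencar2} and Mazet \cite{Mazet}. We take our variables from \cite{Wang}, as presented in \cite{SW}. From \cite{FGM} we keep the plan of cutting a profile curve where it is radial, and of matching two such points by continuity. In place of the phase portrait we use a Lyapunov function (Lemma \ref{lemma: energy}). This device is not new. It is a form of the monotonicity formula, which serves in \cite{Wang, SW} to exclude periodic orbits, and Montaldo, Oniciuc, Ratto and Siffert use the corresponding function for biconservative hypersurfaces (Lemma 6.1, \cite{MORS}). Part (1) then follows from the usual linearization at the cone.

The main simplification is in part (2). The argument of \cite{FGM} shoots from a point of the cone, and has to follow curves which degenerate to the cone and pass arbitrarily near the origin. We shoot from the point of the curve closest to the origin, a normalization also used in \cite{MORS}. Each half of the curve is then described by a scalar first order equation, and the radius at which it first becomes radial is a monotone function of the starting point (Lemma \ref{lemma: monotone}). Such comparisons of ``time maps'' are familiar in ODE theory, but to our knowledge this one is new. It does not depend on whether solutions oscillate, so it works in every dimension. It also gives uniqueness, and for $m=1$ we recover Theorem 2 of \cite{FGM} (see also \cite{SSTZ}).

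\begin{theorem}
\label{thm: catenoid}
For each $n\geq 2$, the ball $B^{n+1}(1)$ contains exactly one free boundary $n$-catenoid, up to isometry.
\end{theorem}

The original proof uses torque balancing and estimates for the third derivatives of the squared radii. Neither is needed here.

Section \ref{notation} derives the ODE, and Section \ref{mn} proves Theorem \ref{thm: construct}. We locate the axis of a free boundary catenoid in Section \ref{cat} and prove Theorem \ref{thm: catenoid} in Section \ref{cat proof}. The proofs use only textbook facts about differential equations, and none of the results cited above.

\section{Notation and Conventions}
\label{notation}
We write $B^k(R)$, or just $B(R)$, for the closed ball of radius $R$ about $0\in\R^k$.

\begin{definition}
A \emph{free boundary minimal hypersurface} in $B(1)$ is a smooth, compact, connected minimal hypersurface $\Sigma\subset B(1)$ which has its boundary on the unit sphere and is perpendicular to the sphere there.
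\end{definition}

Let $m\geq 1$ and $n\geq 2$, and put $N=m+n-1$. We use a projection $\Pi$ from $\R^m\times\R^n$ to the plane, whose points we write as $(x,y)=(r\cos\varphi,r\sin\varphi)$, and an interval $I$ of polar angles.

\smallskip
\noindent\textbf{Case 1:} $m\geq 2$. The group is $O(m)\times O(n)$, $\Pi(X,Y)=(|X|,|Y|)$, and $I=(0,\pi/2)$.

\noindent\textbf{Case 2:} $m=1$. The group is $O(n)$, $\Pi(X,Y)=(X,|Y|)$, and $I=(0,\pi)$. Terms with coefficient $m-1$ are to be omitted.
\smallskip

Let $\gamma$ be a curve in the sector $\{r>0,\ \varphi\in I\}$, with unit tangent $(\cos\theta,\sin\theta)$ and signed curvature $\kappa$. The principal curvatures of $\Pi^{-1}(\gamma)$ are $\kappa$, $\sin\theta/x$ and $-\cos\theta/y$, with multiplicities $1$, $m-1$ and $n-1$. Thus $\Pi^{-1}(\gamma)$ is minimal exactly when
\begin{equation}
\label{eqn: curvature}
\kappa=(n-1)\frac{\cos\theta}{y}-(m-1)\frac{\sin\theta}{x}.
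\end{equation}

\begin{definition}
A \emph{profile curve} is a solution of \eqref{eqn: curvature}. A point on it is \emph{radial} if the tangent line there passes through the origin.
\end{definition}

Equation \eqref{eqn: curvature} is preserved by dilations and by reversal of orientation. The radial points are those over which $\Pi^{-1}(\gamma)$ is perpendicular to a sphere about the origin.

Denoting derivatives by subscripts, define on $I$ the functions
\[
w=\cos^{m-1}\varphi\,\sin^{n-1}\varphi,\qquad g=\frac{w_\varphi}{w}=(n-1)\cot\varphi-(m-1)\tan\varphi .
\]
The function $w$ is positive and tends to $0$ at both ends of $I$. The function $g$ satisfies $g_\varphi<0$ and decreases from $+\infty$ to $-\infty$; let $\alpha$ be its zero. In Case 1 we have $\cos^2\alpha=\frac{m-1}{N-1}$ and $\sin^2\alpha=\frac{n-1}{N-1}$. Hence $\C_{m,n}$ is the preimage of the ray $\varphi=\alpha$, and
\begin{equation}
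\label{eqn: slope}
g_\varphi(\alpha)=-\frac{n-1}{\sin^2\alpha}-\frac{m-1}{\cos^2\alpha}=-2(N-1).
\end{equation}

Finally, put $s=\log r$ and $\beta=\theta-\varphi$, and parametrize $\gamma$ by a variable $t$ for which $|\gamma'|=r$. A prime will always mean $d/dt$. Since $\theta'=r\kappa$, equation \eqref{eqn: curvature} reads $\theta'=g(\varphi)\cos\beta-(N-1)\sin\beta$. Profile curves are therefore the solutions of
\begin{equation}
\label{eqn: system}
s'=\cos\beta,\qquad \varphi'=\sin\beta,\qquad \beta'=g(\varphi)\cos\beta-N\sin\beta ,
\end{equation}
and their radial points are the zeros of $\sin\beta$. The last two equations form a planar system, whose only rest point with $|\beta|\leq\pi/2$ is $(\alpha,0)$.

\section{$O(m)\times O(n)$-invariant Minimal Surfaces}
\label{mn}
Lemmas \ref{lemma: energy}, \ref{lemma: monotone} and \ref{lemma: match} hold in both Case 1 and Case 2.

\begin{lemma}
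\label{lemma: energy}
A solution of \eqref{eqn: system} with $|\beta(0)|\leq\pi/2$ and $(\varphi(0),\beta(0))\neq(\alpha,0)$ exists for all $t\geq0$, and $E=w(\varphi)\cos\beta$ is strictly increasing along it. Moreover $|\beta|<\pi/2$ for $t>0$, and $(\varphi,\beta)\to(\alpha,0)$ as $t\to\infty$. In particular, $s$ increases strictly to $\infty$.
\end{lemma}
\begin{proof}
From \eqref{eqn: system} and $w_\varphi=gw$ we get
\[
E'=Nw(\varphi)\sin^2\beta .
\]
If $\sin\beta$ vanished on an interval, $(\varphi,\beta)$ would be at rest. So $E$ is strictly increasing. As $E(0)\geq0$, it follows that $E>0$ and $|\beta|<\pi/2$ for $t>0$. After any time $t_0>0$, the point $(\varphi,\beta)$ stays in the compact subset $\{E\geq E(t_0)\}$ of $I\times(-\pi/2,\pi/2)$, so the solution exists for all $t\geq 0$. Its set of limit points as $t\to\infty$ is invariant under the flow, and $E$ is constant on that set. Since $E$ increases strictly along every trajectory in the rectangle other than $(\alpha,0)$, this is the only limit point.
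\end{proof}

For part (1) we also need a profile curve which leaves the $y$-axis. A standard Picard iteration provides one.

\begin{lemma}
\label{lemma: axis}
Let $m\geq2$. There is an even real analytic function $u$ near $0$, with $u(0)=1$, such that for small $x>0$ the graph $y=u(x)$ is a profile curve and $u_x>0$.
\end{lemma}
\begin{proof}
On a graph, $v=\sin\theta$ satisfies $v_x=\kappa$. So \eqref{eqn: curvature} becomes
\[
u_x=P(v),\qquad (x^{m-1}v)_x=x^{m-1}Q(u,v),
\]
where $P(v)=v/\sqrt{1-v^2}$ and $Q(u,v)=(n-1)\sqrt{1-v^2}/u$. It suffices to solve
\[
u(x)=1+x\int_0^1P(v(\lambda x))\,d\lambda,\qquad
v(x)=x\int_0^1\lambda^{m-1}Q(u(\lambda x),v(\lambda x))\,d\lambda .
\]
Consider pairs $(u,v)$ of holomorphic functions on the disk $|x|<\delta$, real for real $x$, with $u$ even, $v$ odd, and $|u-1|,|v|\leq 1/2$. They form a complete metric space in the supremum norm. On this range of values $P$ and $Q$ are bounded and Lipschitz. Because of the factor $x$, the right hand sides define a contraction of this space when $\delta$ is small. At its fixed point, $v>0$ and hence $u_x>0$ for $x>0$.
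\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm: construct}, part (1)}]
Along the graph of Lemma \ref{lemma: axis} we have $rr_x=x+uu_x>0$ for $x>0$, so we may take $|\beta|<\pi/2$ there. By Lemma \ref{lemma: energy}, the graph extends to a curve $\Gamma$, starting at $(0,1)$, along which $r$ increases strictly from $1$ to $\infty$ and $(\varphi,\beta)\to(\alpha,0)$. Let $M=\Pi^{-1}(\Gamma)$. Near $X=0$ it is given by $|Y|=u(|X|)$, and $u(|X|)$ is a power series in $|X|^2$. So $M$ is a smooth embedded minimal hypersurface. For $R>1$, the set $M\cap B(R)$ is $[1,R]\times S^{m-1}\times S^{n-1}$ with the factor $S^{m-1}$ collapsed at $r=1$, that is, $B^m\times S^{n-1}$.

By \eqref{eqn: slope}, the linearization of the planar system at $(\alpha,0)$ has matrix
\[
A=\begin{pmatrix}0&1\\-2(N-1)&-N\end{pmatrix}.
\]
Writing $(\varphi-\alpha,\beta)=\rho(\cos\psi,\sin\psi)$ with $\rho>0$, we obtain
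\[
\psi'=-\big(2(N-1)\cos^2\psi+N\cos\psi\sin\psi+\sin^2\psi\big)+O(\rho).
\]
The hypothesis $m+n<8$ means $3\leq N\leq 6$. Then $N^2<8(N-1)$, so the quadratic form in parentheses is positive definite. Since $\rho\to0$, we conclude that $\psi\to-\infty$. Hence $\beta$ vanishes at an increasing sequence of times $t_k\to\infty$. With $R_k=r(t_k)\to\infty$, each
\[
\Sigma_{m,n,k}=R_k^{-1}\big(M\cap B(R_k)\big)
\]
is a free boundary minimal hypersurface in $B(1)$. The volume of its boundary is a fixed multiple of $w(\varphi(t_k))=E(t_k)$, which increases strictly with $k$. So no two of them are congruent.

It remains to prove convergence. Both eigenvalues of $A$ have real part $-N/2<-1$, so $\rho=O(e^{-t})$ by linearized stability. Also $r=O(e^t)$, because $s'\leq1$. Thus $r|\varphi-\alpha|$ is bounded on $\Gamma$, and the Hausdorff distance between $M\cap B(R)$ and $\C_{m,n}\cap B(R)$ is bounded independently of $R>1$. Consequently $\Sigma_{m,n,k}$ is within Hausdorff distance $O(1/R_k)$ of $\C_{m,n}\cap B(1)$. The same bound holds between the complete hypersurface $R_k^{-1}M$ and $\C_{m,n}$.

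Finally, write $\Gamma$ as $\varphi=F(s)$. Then $F\to\alpha$ and $F_s=\tan\beta\to0$ as $s\to\infty$, and \eqref{eqn: system} gives
\[
F_{ss}=(1+F_s^2)\big(g(F)-NF_s\big).
\]
By repeated differentiation, every derivative of $F$ tends to $0$. The curves $R_k^{-1}\Gamma$ are given by $\varphi=F(\log r+\log R_k)$, so they converge smoothly to the ray $\varphi=\alpha$ on compact subsets of $\{r>0\}$.
\end{proof}

We turn to part (2). For $a\in I$, let $\gamma_a^\pm$ be the solution of \eqref{eqn: system} for $t\geq0$ with
\[
s(0)=0,\qquad\varphi(0)=a,\qquad\beta(0)=\pm\pi/2 .
\]
These two curves leave the same point of the unit circle, tangentially and in opposite directions, so they are the halves of one smooth profile curve. Let $L_\pm(a)>0$ be the value of $s$ at the first radial point of $\gamma_a^\pm$, and put $L_\pm(a)=\infty$ if there is no such point.

\begin{lemma}
\label{lemma: monotone}
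The functions $L_\pm:I\to(0,\infty]$ have the following properties.
\begin{enumerate}
\item $L_+$ is nonincreasing and $L_-$ is nondecreasing, strictly so where they are finite.
\item $L_+(a)$ is finite for $a\geq\alpha$ and tends to $0$ at the right end of $I$. Likewise, $L_-(a)$ is finite for $a\leq\alpha$ and tends to $0$ at the left end.
\item $L_+$ and $L_-$ are continuous.
\end{enumerate}
\end{lemma}
\begin{proof}
It is enough to treat $L_+$. Indeed, in Case 1, exchanging $x$ with $y$ and $m$ with $n$ turns $\gamma^-_a$ into $\gamma^+_{\pi/2-a}$. In Case 2, the reflection $x\mapsto-x$ turns $\gamma_a^-$ into $\gamma^+_{\pi-a}$.

Let $T\in(0,\infty]$ be the first time at which $\beta=0$ on $\gamma_a^+$. By Lemma \ref{lemma: energy}, $0<\beta\leq\pi/2$ on $[0,T)$. Moreover $\beta\to0$ and $s\to L_+(a)$ as $t\to T$, whether or not $T$ is finite. Differentiating the last equation of \eqref{eqn: system}, we find that up to time $T$
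\[
\beta''+(g\sin\beta+N\cos\beta)\,\beta'=g_\varphi\sin\beta\cos\beta\leq0 .
\]
Since $\beta'(0)=-N$, an integrating factor shows that $\beta'<0$ on $[0,T)$, and also at $T$ if $T$ is finite. We may therefore use $\beta\in(0,\pi/2]$ as the parameter. Then $\varphi=\Phi_a(\beta)$, where
\begin{equation}
\label{eqn: scalar}
\frac{d\Phi_a}{d\beta}=-\frac{\sin\beta}{N\sin\beta-g(\Phi_a)\cos\beta},\qquad\Phi_a(\pi/2)=a,
\end{equation}
and
\begin{equation}
\label{eqn: L}
L_+(a)=\int_0^{\pi/2}\frac{d\beta}{N\tan\beta-g(\Phi_a(\beta))}.
\end{equation}
Both denominators are positive, because $\beta'<0$.

Distinct solutions of the differential equation in \eqref{eqn: scalar} cannot meet, so $a<b$ implies $\Phi_a<\Phi_b$. As $g$ is strictly decreasing, the integrand in \eqref{eqn: L} is strictly decreasing in $a$. This proves (1).

On $[0,T)$ the angle $\varphi$ increases strictly. If $a\geq\alpha$, it cannot converge to $\alpha$ in this way, so $T<\infty$ by Lemma \ref{lemma: energy}. If $a>\alpha$, then $g(\Phi_a)\leq g(a)<0$, and \eqref{eqn: L} gives $L_+(a)\leq\pi/(2|g(a)|)$. This proves (2).

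If $T<\infty$, then $\beta'(T)\neq0$, and $L_+$ is continuous at $a$ by the implicit function theorem. If $T=\infty$, fix $t>0$. For $b$ near $a$ we still have $\beta>0$ on $[0,t]$ along $\gamma_b^+$. Hence $\liminf_{b\to a}L_+(b)$ is at least the value $s(t)$ on $\gamma_a^+$. Letting $t\to\infty$ proves (3).
\end{proof}

\begin{lemma}
\label{lemma: match}
There is exactly one $a_*\in I$ with $L_+(a_*)=L_-(a_*)$, and the common value $L_*$ is finite.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma: monotone}, $L_+(a)<L_-(\alpha)\leq L_-(a)$ near the right end of $I$, and similarly $L_-<L_+$ near the left end. So the continuous function $e^{-L_+}-e^{-L_-}$ has a zero. At every point of $I$ at least one of $L_\pm$ is finite, so at a zero both are. Part (1) of Lemma \ref{lemma: monotone} then rules out a second zero.
\end{proof}

Let $\gamma_*$ be the arc obtained by following both $\gamma_{a_*}^+$ and $\gamma_{a_*}^-$ to their first radial points, and dilating their union by $e^{-L_*}$.

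\begin{proof}[\textbf{Proof of Theorem \ref{thm: construct}, part (2)}]
The arc $\gamma_*$ is a compact profile curve in the open sector. It is embedded, because $\varphi$ is strictly monotone along it. Its endpoints are radial and lie on the unit circle, and by Lemma \ref{lemma: energy} all its other points lie inside the circle. Hence $\Sigma_{m,n}=\Pi^{-1}(\gamma_*)$ is an embedded free boundary minimal hypersurface, diffeomorphic to $S^{m-1}\times S^{n-1}\times[0,1]$.
\end{proof}

\begin{remark}
\label{rmk: unique}
In both cases, $\gamma_*$ is the only compact profile arc in the unit disk whose endpoints are radial points on the unit circle and which has no other radial point. To see this, take an interior point of such an arc at which $r$ is least, and let $a$ be its polar angle. After a dilation, the two subarcs leaving this point are $\gamma_a^+$ and $\gamma_a^-$, followed to their first radial points. These points lie on one circle about the origin, so $L_+(a)=L_-(a)$ and $a=a_*$.
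\end{remark}

\section{Properties of the $n$-catenoid}
\label{cat}
By an \emph{$n$-catenoid} we mean a complete connected minimal hypersurface of $\R^{n+1}$, other than a hyperplane, which is invariant under the rotations about some line. This axis is not assumed to contain the origin. A \emph{free boundary $n$-catenoid} is a free boundary minimal hypersurface contained in an $n$-catenoid.

When $m=1$, the vertical lines solve \eqref{eqn: curvature} and generate hyperplanes. By uniqueness for ODEs, no other profile curve has a vertical tangent. After a rotation, an $n$-catenoid is therefore parametrized by
\begin{equation}
\label{eqn: catenoid}
(x,\omega)\mapsto\big(x,\ \xi+f(x)\,\omega\big),\qquad\omega\in S^{n-1}.
\end{equation}
Here $\xi\in\R^n$ is fixed, and $f$ is a positive function on an open interval. Equation \eqref{eqn: curvature} says that $ff_{xx}=(n-1)(1+f_x^2)$; in this section we only need $f_{xx}>0$.

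\begin{lemma}
\label{lemma: coaxial}
Let $\Sigma$ be a free boundary $n$-catenoid contained in \eqref{eqn: catenoid}. Then $\xi=0$ and $\Sigma=\{x_1\leq x\leq x_2\}$ for some $x_1<x_2$. The graph of $f$ is radial at $x_1$ and $x_2$ and nowhere else.
\end{lemma}
\begin{proof}
The vector $(f_x,-\omega)$ is normal to $\Sigma$. Along $\partial\Sigma$ the position vector is tangent to $\Sigma$ and has length one, so
\begin{equation}
\label{eqn: boundary}
\xi\cdot\omega=xf_x-f,\qquad x^2+f^2+2f\,\xi\cdot\omega+|\xi|^2=1 .
\end{equation}
Eliminating $\xi\cdot\omega$ gives
\[
x^2+2xff_x-f^2=1-|\xi|^2 .
\]
The derivative of the left hand side is $2x(1+f_x^2+ff_{xx})$, which has the sign of $x$. So $x$ takes at most two values on $\partial\Sigma$. Each component of $\partial\Sigma$ is thus a closed $(n-1)$-manifold inside a sphere $\{x=\text{const}\}$ of the catenoid, and must be that whole sphere. As $\Sigma$ is compact and connected, it has the form $\{x_1\leq x\leq x_2\}$.

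The first equation in \eqref{eqn: boundary} now shows that $\xi\cdot\omega$ is independent of $\omega\in S^{n-1}$, so $\xi=0$. The radial points of the graph are the zeros of $xf_x-f$, which include $x_1$ and $x_2$. There are no others, since the derivative $xf_{xx}$ also has the sign of $x$.
\end{proof}

\section{Proof of Theorem \ref{thm: catenoid}}
\label{cat proof}
\begin{proof}[\textbf{Proof of Theorem \ref{thm: catenoid}}]
Take $m=1$. Exactly as in the proof of Theorem \ref{thm: construct}, part (2), $\Sigma_n=\Pi^{-1}(\gamma_*)$ is a free boundary minimal hypersurface of revolution. The arc $\gamma_*$ has both radial and nonradial points, so it is not a line segment. Hence $\Sigma_n$ is a free boundary $n$-catenoid.

Conversely, let $\Sigma$ be any free boundary $n$-catenoid. By Lemma \ref{lemma: coaxial}, after a rotation $\Sigma=\Pi^{-1}(\gamma)$, where $\gamma$ is a profile arc in the unit disk whose endpoints lie on the unit circle and are its only radial points. By Remark \ref{rmk: unique}, $\gamma=\gamma_*$, and so $\Sigma=\Sigma_n$.
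\end{proof}

\end{document}
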